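\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\reg}{^\times}
\newcommand{\jn}{{\textstyle\bigvee}}

\begin{document}

\title[Independent resolutions: A short proof]{Independent resolutions for totally disconnected dynamical systems: A short proof of exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Li and Norling which turns a collection of finite covers of a semilattice into an algebraic independent resolution. Exactness is obtained by comparing two ring homomorphisms on generators. The most technical hypothesis of the theorem plays no part in this argument. It only serves to match the resolution with the original formulas.
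\end{abstract}

\maketitle

\setlength{\parindent}{0pt} \setlength{\parskip}{0.3cm}

\section{Introduction}

The subject of this note is the main theorem of Li and Norling in \cite{LN1}. Let a group $\Gamma$ act on a totally disconnected space $\Omega$. An algebraic independent resolution is an equivariant resolution of $C_0(\Omega,\Zz)$ by integral semigroup rings of $\Gamma$-semilattices. Such resolutions give access to group homology and, as shown in \cite{LN2}, to the K-theory of crossed products. The theorem in question, \cite[Theorem~4.11]{LN1}, produces an explicit resolution from a semilattice together with a collection of finite covers satisfying three conditions, called (i), (ii) and (iii).

The resolution is built by iterating a construction which leads from a semilattice $E$ to a new semilattice $E'$ and a homomorphism $\pi\colon \Zz[E'^\times]\to\Zz[E\reg]$. The original proof has two substantial parts. A series of lemmas shows that (i), (ii) and (iii) survive the construction. Then $\ker\pi$ is computed by two nested inductions, on supports and on coefficients, which rely on (ii).

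Our argument rests on two observations. First, the new covers can be described so that the passage of (i) to $E'$ is a one-line identity. Secondly, the relations given by the new covers say that multiplying by $b\in\Zz[E'^\times]$ has the same effect as acting by $\pi(b)$. Modulo these relations, an element of $\ker\pi$ therefore annihilates the whole ring, and so it vanishes because the ring has local units. Neither observation needs (ii). We use only a weak consequence of that condition, at the very end, to check that our resolution is exactly the one in \cite{LN1}.

The construction is due to Li and Norling, and so are the computation which opens the proof of Lemma~\ref{derived} and the use of leading terms in our third step. Finite covers go back to Exel \cite{Ex}. The congruence \eqref{peiffer} is the Peiffer identity from the theory of crossed modules (see \cite{Po} for commutative algebras), where it is a standard fact that this identity makes the kernel annihilate the algebra. The closest later work is by Li and Miller \cite{LM}. They construct independent resolutions of ample groupoids from thorough systems of finite covers in locally finite weak semilattices, without the strong assumptions of \cite{LN1}. We therefore claim no priority for dispensing with (ii). What we offer is the proof, which needs no character spaces, no finite subsemilattices and no rewriting procedure. We do not treat the wider setting of \cite{LM}, and we have not compared our proof with theirs line by line. No result from any of these papers is used below.

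\section{Semilattices and finite covers}

We begin by fixing notation. A \emph{semilattice} $E$ is a commutative semigroup of idempotents with a zero element. For a subset $F$ of a semilattice or a ring, we put $F\reg=F\setminus\{0\}$. The ring $\Zz[E\reg]$ has $E\reg$ as a $\Zz$-basis and takes its multiplication from $E$, the zero of $E$ being identified with the zero of the ring. Every multiplicative, zero-preserving map from $E$ to a ring extends uniquely to a ring homomorphism on $\Zz[E\reg]$. The \emph{support} of an element of $\Zz[E\reg]$ is the set of basis elements occurring in it. Rings need not be unital, and the symbol $1$ refers to an adjoined unit.

For idempotents $p,q$ in a commutative ring, we write $p\le q$, and say that $q$ \emph{dominates} $p$, if $pq=p$. The least idempotent dominating a finite set $F$ of idempotents is
\[
\jn F=1-\prod_{f\in F}(1-f)=\sum_{\varnothing\ne J\subseteq F}(-1)^{|J|-1}\prod_{f\in J}f .
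\]
Ring homomorphisms preserve these joins. In particular, $p\jn F=\jn(pF)$ for every idempotent $p$.

A \emph{finite cover} of $e\in E\reg$ is a finite set $\cR\subseteq E\reg$ of elements dominated by $e$ such that no $d\in E\reg$ with $d\le e$ annihilates all of $\cR$. A \emph{collection of finite covers} $\sR$ assigns to each $e\in E\reg$ a set $\sR(e)$ of finite covers of $e$. It determines the ideal $I$ of $\Zz[E\reg]$ generated by the idempotents
\begin{equation}\label{gens}
e-\jn\cR \qquad (e\in E\reg,\ \cR\in\sR(e)).
\end{equation}
Let a group $\Gamma$ act on $E$ by automorphisms $\tau_g$. The hypotheses of Li and Norling are the following.
\begin{enumerate}
\item[(i)] If $d,e\in E\reg$, $de\ne0$ and $\cR\in\sR(e)$, then $de\in d\cR$ or $(d\cR)\reg\in\sR(de)$.
\item[(ii)] Let $\cR_1,\dots,\cR_r\in\sR(e)$ be distinct, let $\varepsilon_i$ lie in the support of $\jn\cR_i$, and let $1\le j\le r$. If $\prod_{i\ne j}\varepsilon_i$ is non-zero, then it strictly dominates $\prod_i\varepsilon_i$. The empty product is read as $e$.
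\item[(iii)] $\tau_g(\sR(e))=\sR(\tau_g(e))$ for all $g\in\Gamma$ and $e\in E\reg$.
\end{enumerate}
For $e\in E\reg$ and a non-empty finite set $\sS\subseteq\sR(e)$, put $e(\sS)=\prod_{\cR\in\sS}(e-\jn\cR)$. The construction which they iterate is given by
\begin{align}
E(E,\sR)&=\{e(\sS): e\in E\reg,\ \varnothing\ne\sS\subseteq\sR(e)\text{ finite}\}\cup\{0\},\label{LNa}\\
\sR(E,\sR)(e(\sS))&=\bigl\{\,\{e(\sS\cup\{\cR\})\}\cup(e(\sS)\cR)\reg : \cR\in\sR(e)\setminus\sS\,\bigr\}.\label{LNb}
\end{align}

\section{Exactness of the resolution}

Throughout this section, $E$ is a $\Gamma$-semilattice and $\sR$ is a collection of finite covers satisfying (i) and (iii). We proceed in three steps. The first defines a new pair $(E',\sR')$ with the same properties. The second proves exactness. The third identifies $(E',\sR')$ with the pair given by \eqref{LNa} and \eqref{LNb} when (ii) holds.

\paragraph{\it First step}

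For an idempotent $x\in\Zz[E\reg]$ and a finite set $\cR\subseteq E$, put
\[
x|\cR=\bigl(\{x-x\jn\cR\}\cup x\cR\bigr)\reg .
\]
Thus we cut $x$ into the parts under the members of $\cR$ and a remainder. The join of $x|\cR$ in $\Zz[E\reg]$ is $x$.

\begin{definition}
Let $E'$ be the multiplicative subsemigroup of $\Zz[E\reg]$ generated by $0$ and the idempotents \eqref{gens}. For $x\in E'^\times$, let
\[
\sR'(x)=\{\,x|\cR : x\le e\in E\reg,\ \cR\in\sR(e),\ x\notin x|\cR\,\}.
\]
\end{definition}

\begin{lemma}\label{derived}
We have $E\cdot E'\subseteq E'$. Moreover, $E'$ is a $\Gamma$-semilattice, and $\sR'$ is a collection of finite covers for $E'$ satisfying {\rm (i)} and {\rm (iii)}.
\end{lemma}

\begin{proof}
For $d\in E$ and $\cR\in\sR(e)$, we have $d(e-\jn\cR)=de-\jn(d\cR)$. This is zero if $de=0$ or $de\in d\cR$. Otherwise it is of the form \eqref{gens}, by (i). Hence $E\cdot E'\subseteq E'$.

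Let $x\in E'^\times$, $x\le e$ and $\cR\in\sR(e)$. Since $x-x\jn\cR=x(e-\jn\cR)$, the set $x|\cR$ lies in $E'^\times$. It is a finite cover of $x$, because an idempotent $y\le x$ which annihilates $x|\cR$ also annihilates its join $x$, and so is zero. If $y\in E'$ and $xy\ne0$, then $xy\le e$ and
\[
\bigl(y\cdot(x|\cR)\bigr)\reg=(xy)|\cR .
\]
By definition, this set contains $xy$ or belongs to $\sR'(xy)$, which is (i). Finally, by (iii), the ring automorphism induced by $\tau_g$ permutes the idempotents \eqref{gens}, and it maps $x|\cR$ to $\tau_g(x)|\tau_g(\cR)$. This gives the action on $E'$, and (iii) for $\sR'$.
\end{proof}

\paragraph{\it Second step}

We write $[x]$ for $x\in E'$ viewed as an element of $\Zz[E'^\times]$, so that $[0]=0$. Let $\pi\colon\Zz[E'^\times]\to\Zz[E\reg]$ be the equivariant homomorphism with $\pi[x]=x$, and let $I'$ be the ideal of $\Zz[E'^\times]$ determined by $\sR'$.

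\begin{proposition}\label{exact}
The image of $\pi$ is $I$, and its kernel is $I'$.
\end{proposition}

\begin{proof}
The image is the span of $E'$. It lies in $I$, contains the generators of $I$, and is an ideal since $E\cdot E'\subseteq E'$. So it equals $I$.

For $x\in E'$, $x\le e$ and $\cR\in\sR(e)$, put
\[
\rho(x,\cR)=[x]-\bigvee_{z\in x|\cR}[z]=[x]-[x(e-\jn\cR)]-\bigvee_{f\in\cR}[xf].
\]
The second equality holds because $x(e-\jn\cR)$ annihilates each $xf$. We have $\rho(x,\cR)=0$ if $x=0$ or $x\in x|\cR$, and the remaining $\rho(x,\cR)$ are the defining generators of $I'$. As the join of $x|\cR$ in $\Zz[E\reg]$ is $x$, they lie in $\ker\pi$. Hence $I'\subseteq\ker\pi$.

Now fix $y\in E'$. The map $d\mapsto[dy]$ on $E$ is multiplicative and preserves zero, so it extends to a ring homomorphism $\lambda_y\colon\Zz[E\reg]\to\Zz[E'^\times]$. We claim that
\begin{equation}\label{peiffer}
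\lambda_y(\pi(b))\equiv b\,[y] \pmod{I'}\qquad\text{for all } b\in\Zz[E'^\times].
\end{equation}
Both sides are ring homomorphisms in $b$. So it is enough to consider the ring generators $b=[e-\jn\cR]$ with $\cR\in\sR(e)$, and for these
\[
\lambda_y(\pi(b))-b\,[y]=[ey]-\bigvee_{f\in\cR}[fy]-[(e-\jn\cR)y]=\rho(ey,\cR)\in I'.
\]

If $\pi(b)=0$, then \eqref{peiffer} gives $b\,[y]\in I'$ for every $y\in E'$. Hence $bu\in I'$ for every $u\in\Zz[E'^\times]$. Taking for $u$ the join in $\Zz[E'^\times]$ of the support of $b$, we get $b=bu\in I'$.
\end{proof}

\paragraph{\it Third step}

It remains to compare $(E',\sR')$ with \eqref{LNa} and \eqref{LNb}. Let $d\in E\reg$, and let $F\subseteq E$ be a finite set no element of which dominates $d$. Multiplying out shows that
\begin{equation}\label{lead}
d\prod_{f\in F}(1-f)=d+(\text{a combination of elements strictly below }d)\ne0 .
\end{equation}
We will apply this to $e(\sS)=e\prod_{f\in F}(1-f)$, where $F$ is the union of the covers in $\sS$.

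\begin{lemma}\label{normal}
We have $E'=E(E,\sR)$. If $x=e(\sS)\ne0$, then $e$ is the least element of $E$ dominating $x$, and
\[
\sR'(x)=\{\,x|\cR:\cR\in\sR(e)\setminus\sS,\ x\notin x|\cR\,\}.
\]
\end{lemma}

\begin{proof}
Clearly $E(E,\sR)\subseteq E'$. Conversely, let $x=\prod_i(e_i-\jn\cR_i)\ne0$ with $\cR_i\in\sR(e_i)$, and put $e=\prod_ie_i$. Then $x=\prod_i(e-\jn(e\cR_i))$. No factor vanishes, so $(e\cR_i)\reg\in\sR(e)$ by (i). Hence $x\in E(E,\sR)$.

Let $x=e(\sS)\ne0$. No cover in $\sS$ contains $e$, so $e$ lies in the support of $x$ by \eqref{lead}. If $x=dx$ with $d\in E$, then $d$ dominates this support, and so $e\le d$.

Finally, suppose that $x\le d$, $\cQ\in\sR(d)$ and $x\notin x|\cQ$. Put $\cR=(e\cQ)\reg$. As $x=ex$, we have $x|\cQ=x|\cR$. If $e\in\cR$, then $x\in x|\cR$, which is excluded. So $\cR\in\sR(de)=\sR(e)$ by (i). Also $\cR\notin\sS$, since otherwise $x|\cR=\{x\}$. This proves one inclusion in the formula for $\sR'(x)$, and the other holds by definition.
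\end{proof}

All we need from (ii) is the following property.
\begin{enumerate}
\item[(ii$'$)] For every $e\in E\reg$ and $\cR\in\sR(e)$, we have $e\notin\cR$, and some $f_\cR\in\cR$ is dominated by no element of any other cover in $\sR(e)$.
\end{enumerate}

\begin{lemma}\label{weak}
Condition {\rm (ii)} implies {\rm (ii$'$)}.
\end{lemma}

\begin{proof}
A cover $\cR\in\sR(e)$ is non-empty, and each of its maximal elements has coefficient $1$ in $\jn\cR$. Let $f_\cR$ be one of them. By (ii) with $r=1$, $f_\cR\ne e$, so $e\notin\cR$. By (ii) with $r=2$, $f_\cR f\ne f_\cR$ for every maximal element $f$ of any other cover in $\sR(e)$. So no element of such a cover dominates $f_\cR$.
\end{proof}

\begin{lemma}\label{compare}
Assume {\rm (ii$'$)}. Then $e(\sS)$ is non-zero and determines $e$ and $\sS$, so that \eqref{LNb} is unambiguous. Moreover, $\sR'=\sR(E,\sR)$, and $(E',\sR')$ again satisfies {\rm (ii$'$)}.
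\end{lemma}

\begin{proof}
By \eqref{lead}, $e(\sS)\ne0$, so it determines $e$ by Lemma~\ref{normal}. It also determines $\sS$: for $\cR\in\sR(e)$, the product $f_\cR\, e(\sS)$ is zero if $\cR\in\sS$, and non-zero by \eqref{lead} if $\cR\notin\sS$.

Let $x=e(\sS)$, $\cR\in\sR(e)\setminus\sS$ and $z=e(\sS\cup\{\cR\})$. Then $z\ne x$, and $x|\cR=\{z\}\cup(x\cR)\reg$ is the set in \eqref{LNb}. If $f$ belongs to a cover in $\sR(e)$, then $f$ is strictly below $e$. By Lemma~\ref{normal}, $f$ dominates neither $x$ nor $z$, and hence the same is true of $xf$. In particular $x\notin x|\cR$, and Lemma~\ref{normal} gives $\sR'(x)=\sR(E,\sR)(x)$.

To verify (ii$'$) for $x|\cR$, we take $z$ as the distinguished element. Let $\cQ\in\sR(e)\setminus\sS$ be different from $\cR$. We have just seen that no element of $x\cQ$ dominates $z$. The remaining element $e(\sS\cup\{\cQ\})$ of $x|\cQ$ does not dominate $z$ either, because its product with $z$ is $e(\sS\cup\{\cQ,\cR\})\ne z$.
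\end{proof}

We can now state and prove the theorem. Its two assertions together give \cite[Theorem~4.11]{LN1}.

\begin{theorem}\label{main}
Let $E$ be a $\Gamma$-semilattice, and let $\sR$ be a collection of finite covers for $E$ satisfying {\rm (i)} and {\rm (iii)}. Put $(E_0,\sR_0)=(E,\sR)$ and $(E_{k+1},\sR_{k+1})=(E_k',\sR_k')$. Then the quotient map and the homomorphisms induced by the inclusions $E_{k+1}\subseteq\Zz[E_k\reg]$ form a $\Gamma$-equivariant exact sequence
\[
\cdots\to\Zz[E_2\reg]\to\Zz[E_1\reg]\to\Zz[E\reg]\to\Zz[E\reg]/I\to0 .
\]
If $\sR$ also satisfies {\rm (ii)}, then for every $k\ge0$ the formulas \eqref{LNa} and \eqref{LNb} are well defined for $(E_k,\sR_k)$, and $E_{k+1}=E(E_k,\sR_k)$, $\sR_{k+1}=\sR(E_k,\sR_k)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{derived}, every pair $(E_k,\sR_k)$ is defined and satisfies (i) and (iii), and all maps are equivariant. Let $I_k\subseteq\Zz[E_k\reg]$ be the ideal determined by $\sR_k$. By Proposition~\ref{exact}, the map $\Zz[E_{k+1}\reg]\to\Zz[E_k\reg]$ has image $I_k$ and kernel $I_{k+1}$. Since $I_0=I$, the sequence is exact.

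If (ii) holds, then every $(E_k,\sR_k)$ satisfies (ii$'$) by Lemmas~\ref{weak} and~\ref{compare}. The last assertion now follows from Lemmas~\ref{normal} and~\ref{compare}.
\end{proof}

The two consequences drawn in \cite[Corollaries~4.12 and~4.13]{LN1} also follow, without (ii).

\begin{corollary}
In Theorem~\ref{main}, if $|\sR(e)|\le n$ for all $e\in E\reg$, then $E_{n+1}=\{0\}$, so the resolution has length at most $n$. In any case, the stabilizer of an element of $E_k\reg$ is contained in the stabilizer of an element of $E\reg$.
\end{corollary}

\begin{proof}
Let $x=e(\sS)\ne0$. By Lemma~\ref{normal}, $|\sR'(x)|\le|\sR(e)|-1$ if $\sR(e)$ is finite, and every $g\in\Gamma$ which fixes $x$ fixes $e$. Iterating gives the claim about stabilizers. Under the bound on $\sR$, it also shows that $\sR_n$ contains no covers, so that $E_{n+1}=\{0\}$.
\end{proof}

\section{An example}

A small example shows the role of (ii). Let $\Gamma$ be trivial, and let $E$ be the chain $e>f>d>0$, with
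\[
\sR(e)=\{\{f\},\{d\}\},\qquad \sR(f)=\{\{d\}\},\qquad \sR(d)=\varnothing .
\]
Conditions (i) and (iii) hold, but (ii) fails because $fd=d$. Since $(e-f)(e-d)=e-f$, the element $e-f$ equals $e(\sS)$ for two different sets $\sS$, and \eqref{LNb} is ambiguous. Theorem~\ref{main} still applies. We find $E_1\reg=\{e-d,\,e-f,\,f-d\}$, and the only cover in $\sR_1$ is the cover $\{e-f,\,f-d\}$ of $e-d$. Thus $E_2\reg$ consists of the single element $[e-d]-[e-f]-[f-d]$, and the resolution is
\[
0\to\Zz\to\Zz^3\to\Zz^3\to\Zz\to0 .
\]

\end{document}
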